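\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\qbinom}[3][]{\genfrac{[}{]}{0pt}{}{#2}{#3}_{#1}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}

\title{The Complete Pairing Theorem and\\ Lecture Hall Partitions for Every Modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Andrews and Ghosh Dastidar showed that the pairing index of a partition has the same distribution as the number of parts, and Niu and Shi extended this from pairs to groups of $k$ equal parts. For every $k\geq2$ we show that the pairing index is the first of an infinite sequence of statistics, the \emph{higher pairing indices}, which are jointly equidistributed with the lengths of all the columns of the Young diagram. Each index is given by an explicit piecewise-linear formula involving a minimum over plane partitions. The vanishing of the later indices defines a polyhedral cone, whose integer points are partitions with no part occurring $k$ times and have a finite product as their generating function. For $k=2$ this is the lecture hall theorem. For general $k$ it is a lecture hall version of the Xiong--Keith theorem, which Fu, Tang and Yee had left open. Finally, the cones give an index--width theorem with a new width. This width is invariant under dilation, so the greatest common divisor of the parts can be recorded as well.
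\end{abstract}

\section{Introduction}

Fix an integer $k\geq2$, and put $m=k-1$ throughout. From a partition $\lambda$, remove groups of $k$ equal parts until no such group remains. Keeping one part from each group gives a partition $\pi$. The leftover parts form a partition $\delta$ in the set $\D_k$ of partitions in which every part occurs fewer than $k$ times. Thus $|\lambda|=k|\pi|+|\delta|$. Padding all partitions with zeros, put
\[
 r(\lambda)=\pi_1,\qquad
 s_i(\lambda)=\sum_{l\geq0}(\delta_{i+kl}-\delta_{i+1+kl})\quad(1\leq i\leq m).
\]
The \emph{pairing index} is
\[
 T(\lambda)=r(\lambda)+s_1(\lambda)+\cdots+s_m(\lambda).
\]

For $k=2$ these statistics are due to Andrews and Ghosh Dastidar~\cite{AGD}, whose First Partition Pairing Theorem says that $T$ is equidistributed with the number of parts. They refined it in two ways: $r$ and $s_1$ correspond to the numbers of even and odd parts, and a pairing width corresponds to the largest part. Niu and Shi~\cite{NiuShi} proved all of this for every $k$, with a width $W_k$, by means of the Stockhofe--Keith bijection and its refinements in~\cite{XiongKeith,FTY}. The index and the width account for the first column and the first row of a Young diagram.

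Our first theorem accounts for the whole diagram. We define \emph{higher pairing indices} $T_1=T,T_2,T_3,\ldots$ and prove that
\[
 \sum_\lambda x_1^{T_1(\lambda)}x_2^{T_2(\lambda)}x_3^{T_3(\lambda)}\cdots
 =\prod_{j\geq1}\frac1{1-x_1x_2\cdots x_j},
 \qquad \sum_{t\geq1}T_t(\lambda)=|\lambda|.
\]
The specialization $x_1=zq$, $x_2=x_3=\cdots=q$ is the First Partition Pairing Theorem. Any bijection proving that theorem would supply such a sequence as the output of an algorithm, so the substance lies in the form of the $T_t$. Each is a part of $\pi$ plus a difference of two explicit convex piecewise-linear functions of $\delta$, and each is homogeneous of degree one in the parts of $\lambda$.

Convexity leads to our second theorem. The lecture hall theorem of Bousquet-M\'elou and Eriksson~\cite{BME} states that the integer points of the cone
\begin{equation}\label{eq:classical}
 \frac{x_1}{n}\geq\frac{x_2}{n-1}\geq\cdots\geq\frac{x_n}{1}\geq0
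\end{equation}
have generating function $\prod_{j=1}^n(1-q^{2j-1})^{-1}$. It is a finite form of Euler's odd--distinct theorem. Xiong and Keith~\cite{XiongKeith} extended Euler's theorem to every modulus, matching $s_i$ on $\D_k$ with the number of parts congruent to $i$ in partitions with no part divisible by $k$. Fu, Tang and Yee~\cite{FTY} sought a lecture hall version of that result. They found one for partitions whose residues weakly decrease, and left the general case open. We settle it. Let $b_1<b_2<\cdots$ be the positive integers not divisible by $k$. We give explicit linear inequalities for a cone $\C_n\subset\mathbb R^n$, equal to \eqref{eq:classical} when $k=2$, such that
\[
 \sum_{\delta\in\C_n\cap\Z^n}z_1^{s_1(\delta)}\cdots z_m^{s_m(\delta)}q^{|\delta|}
 =\prod_{j=1}^n\frac1{1-z_{b_j\bmod k}\,q^{b_j}}.
\]
The integer points of $\C_n$ are exactly the sums of members of $\D_k$ that fit inside a certain staircase.

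The cones define a \emph{lecture hall width} $\Omega$. We prove that $(r,s_1,\ldots,s_m,\Omega)$ has the distribution found by Niu and Shi for $(r,s_1,\ldots,s_m,W_k)$, and that one more statistic can be added: the greatest common divisor of the parts corresponds to that of the multiplicities. The two widths are different statistics, and we do not rederive the theorem about $W_k$ itself. Remark~\ref{rem:widths} shows that the change of width is unavoidable.

The proofs are elementary and self-contained, but several ideas are borrowed. Induction by removing the first row goes back to~\cite{BME}. The operator $F$ of Section~\ref{sec:complete} is a Kashiwara operator of affine type $A$, in the coordinates of Nakashima and Zelevinsky~\cite{NZ}. The map $R$ is modelled on Saito's crystal reflection~\cite{Saito}, and our formula for the indices is in the spirit of the piecewise-linear formulas of Berenstein and Zelevinsky~\cite{BZ}. Kanakubo~\cite{Kanakubo} used inequalities indexed by extended Young diagrams for a different cone, which realizes the crystal $B(\infty)$. Our staircase generators were suggested by Katth\"an's algebraic approach to the cone \eqref{eq:classical}~\cite{Katthan}.

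\section{The complete pairing theorem}\label{sec:complete}

We write $\N=\{0,1,2,\ldots\}$, and $[P]$ is $1$ or $0$ according as the statement $P$ is true or false. Congruences are modulo $k$ unless another modulus is named. We let $X$ be the set of integer sequences $x=(x_1,x_2,\ldots)$ with finitely many nonzero terms, and $e_a\in X$ the $a$th unit vector. Partitions are regarded as elements of $X$. For $a\geq1$ we put
\begin{align*}
 \Lambda_a(x)&=x_a+x_{a+k}+x_{a+2k}+\cdots,\\
 \Delta_a(x)&=x_a-x_{a+1}-x_{a+m}+x_{a+k},\\
 \sigma_a(x)&=\sum_{l\geq0}\Delta_{a+kl}(x)
 =\Lambda_a(x)-\Lambda_{a+1}(x)-\Lambda_{a+m}(x)+\Lambda_{a+k}(x).
\end{align*}

For $p\geq1$, the \emph{content} of a point $(i,j)\in\Z^2$ is
\[
 c_p(i,j)=p-k-i-mj.
\]
The points of $\N^2$ with positive content form a finite Young diagram $Y_p$, and we call them its \emph{cells}. A \emph{plane partition} on $Y_p$ is a function $h:Y_p\to\N$ that is weakly decreasing in each coordinate.

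\begin{definition}\label{def:indices}
For $x\in X$ and $p\geq1$, put
\begin{equation}\label{eq:G}
 G_p(x)=\Lambda_p(x)-\min_h\sum_{u\in Y_p}\ \sum_{l=0}^{h(u)-1}\Delta_{c_p(u)+kl}(x),
\end{equation}
where $h$ runs over the plane partitions on $Y_p$. The \emph{higher pairing indices} of $\lambda$ are
\[
 T_t(\lambda)=\pi_{\lceil t/k\rceil}+G_p(\delta)-G_{p+m}(\delta),
 \qquad p=t-\left\lfloor\frac{t-1}{k}\right\rfloor,\qquad t\geq1.
\]
\end{definition}

The inner sum in \eqref{eq:G} equals $\sigma_{c_p(u)}(x)-\sigma_{c_p(u)+kh(u)}(x)$. It takes only finitely many values, so the minimum exists. Since $Y_p$ is empty for $p\leq k$,
\begin{equation}\label{eq:small-p}
 G_p=\Lambda_p\qquad(1\leq p\leq k).
\end{equation}
In particular $T_1(\lambda)=\pi_1+\Lambda_1(\delta)-\Lambda_k(\delta)=T(\lambda)$.

\begin{theorem}[Complete Pairing Theorem]\label{thm:complete}
For every partition $\lambda$, the sequence
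\[
 \mathbf T(\lambda)=\bigl(T_1(\lambda),T_2(\lambda),T_3(\lambda),\ldots\bigr)
\]
is a partition of $|\lambda|$, and every partition arises in this way from exactly one $\lambda$. The conjugate of $\mathbf T(\lambda)$ has $r(\lambda)$ parts divisible by $k$, and $s_i(\lambda)$ parts congruent to $i$ modulo $k$ for $1\leq i\leq m$.
\end{theorem}

As an example, let $k=2$ and $\lambda=(4,3,2,2,1)$, so that $\pi=(2)$ and $\delta=(4,3,1)$. Here $(\Delta_1,\Delta_2,\Delta_3)=(-1,1,1)$ and $\Lambda_4=0$. The diagram $Y_4$ has a corner cell of content $2$ and two cells of content $1$. The minimum in \eqref{eq:G} is $-1$, attained when $h=1$ on all three cells, so $G_4(\delta)=1$. In the same way $(G_1,G_2,\ldots)=(5,3,2,1,0,\ldots)$. Hence $\mathbf T(\lambda)=(4,3,1,1,1,1,1)$, with conjugate $(7,2,2,1)$.

The proof rests on a map that shifts the sequence $G_1,G_2,\ldots$ by one place. For $x\in X$ we put
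\[
 \varepsilon(x)=\max\{\sigma_a(x):a\geq1,\ a\equiv1\}.
\]
This is nonnegative, because $\sigma_a(x)=0$ for large $a$. An index $a\equiv1$ attaining the maximum is a \emph{maximizer}. We let $z(x)$ be the least maximizer and define
\[
 Fx=x+e_{z(x)}.
\]
For any $z\equiv1$, the expression of $\sigma_a$ in terms of the $\Lambda$'s gives
\begin{equation}\label{eq:change}
 \sigma_a(x+e_z)-\sigma_a(x)
 =[a\equiv1]\bigl([a\leq z]+[a<z]\bigr)-\bigl([a\equiv0]+[a\equiv2]\bigr)[a<z].
\end{equation}
So for $a\equiv1$ the change is $2$, $1$ or $0$ according as $a<z$, $a=z$ or $a>z$. The \emph{tail} of $x$ is $(x_2,x_3,\ldots)$, and $(t,y)$ denotes the sequence with first term $t$ and tail $y$.

\begin{lemma}[String lemma]\label{lem:strings}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $F$ is a bijection from $X$ onto $\{x:\varepsilon(x)>0\}$, and $\varepsilon(Fx)=\varepsilon(x)+1$. Its inverse subtracts $1$ at the greatest maximizer. Hence $X$ is a disjoint union of \emph{strings} $x,Fx,F^2x,\ldots$, along which $\varepsilon$ takes the values $0,1,2,\ldots$.
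\item For each $x\in X$ there is a sequence $Rx\in X$ such that the string of $x$ eventually consists of the sequences $(t,Rx)$, with $t$ running through all large integers.
\item The map $x\mapsto(\varepsilon(x),Rx)$ is a bijection from $X$ onto $\N\times X$.
\end{enumerate}
\end{lemma}

\begin{proof}
We put $z=z(x)$ and consider only indices $a\equiv1$. By \eqref{eq:change}, $\sigma_a(Fx)$ is at most $(\varepsilon(x)-1)+2$ for $a<z$, equals $\varepsilon(x)+1$ for $a=z$, and is at most $\varepsilon(x)$ for $a>z$. So $\varepsilon(Fx)=\varepsilon(x)+1$, and $z$ is the greatest maximizer for $Fx$. Conversely, if $\varepsilon(x)>0$, then $x$ has a greatest maximizer $z'$. By \eqref{eq:change}, $\sigma_a(x-e_{z'})$ is at most $\varepsilon(x)-2$ for $a<z'$, equals $\varepsilon(x)-1$ for $a=z'$, and is at most $\varepsilon(x)-1$ for $a>z'$. Thus $F(x-e_{z'})=x$, and (i) follows.

If $z(x)>1$, then $F$ lowers the positive integer $\varepsilon(x)-\sigma_1(x)$ by $1$. If $z(x)=1$, then $Fx=x+e_1$ and $z(Fx)=1$. This gives (ii).

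Finally, let $y\in X$. Among the numbers $\sigma_a((t,y))$ only $\sigma_1$ involves $t$, and it does so with coefficient $1$. Hence $F(t,y)=(t+1,y)$ for all large $t$. There is therefore exactly one string on which $R$ takes the value $y$, and (iii) follows from (i).
\end{proof}

The next lemma is the heart of the argument.

\begin{lemma}[Invariance lemma]\label{lem:invariance}
For $x\in X$ and $p\geq2$, we have $G_p(Fx)=G_p(x)$.
\end{lemma}

\begin{proof}
The map $F$ raises $\Lambda_1$ by $1$ and fixes $\Lambda_2,\ldots,\Lambda_k$. By \eqref{eq:small-p} we may therefore assume $p>k$. We abbreviate $c=c_p$, $Y=Y_p$ and $z=z(x)$, and write
\[
 G_p=L+\max_hS(h),\qquad
 L=\Lambda_p-\sum_{u\in Y}\sigma_{c(u)},\qquad
 S(h)=\sum_{u\in Y}\sigma_{c(u)+kh(u)}.
\]
We let $D$ be the number of cells of content $1$. We shall show that replacing $x$ by $Fx$ lowers $L$ by $D$ and raises $\max_hS(h)$ by $D$.

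We let $N(d)$ count the pairs $(i,j)\in\N^2$ with $i+mj=d$. Thus $N(d)=\lfloor d/m\rfloor+1$ for $d\geq0$, and $N(d)=0$ for $d<0$. Its generating function is $1/((1-q)(1-q^m))$, so
\begin{equation}\label{eq:N}
 N(d)-N(d-1)-N(d-m)+N(d-k)=[d=0].
\end{equation}
For $a\geq1$ there are $N(p-k-a)$ cells of content $a$. Expand $\sum_u\sigma_{c(u)}$ in terms of the $\Lambda$'s. The coefficient of $\Lambda_1$ is $D$. For $a>k$, the coefficient of $\Lambda_a$ is the left side of \eqref{eq:N} with $d=p-a$, namely $[a=p]$. Hence $L$ is $-D\Lambda_1$ plus a linear combination of $\Lambda_2,\ldots,\Lambda_k$, and it falls by $D$.

We turn to $S$. Call a cell \emph{active} if its content is congruent to $1$. Adjacent points have contents differing by $1$ or $m$, so no two active cells are adjacent. We extend every plane partition to $\Z^2$ by setting $h=0$ on $\N^2\setminus Y$ and $h=\infty$ outside $\N^2$. Now we fix the values of a plane partition on all inactive cells. Its values on the active cells $u$ may then be chosen independently, subject to $\alpha(u)\leq h(u)\leq\beta(u)$, where
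\[
 \alpha(u)=\max\{h(u+(1,0)),h(u+(0,1))\},\qquad
 \beta(u)=\min\{h(u-(1,0)),h(u-(0,1))\}.
\]
The greatest value of $S$ over these choices is
\begin{equation}\label{eq:partial-max}
 \sum_{u\text{ active}}\ \max_{\alpha(u)\leq l\leq\beta(u)}\sigma_{c(u)+kl}
 \;+\sum_{w\text{ inactive}}\sigma_{c(w)+kh(w)}.
\end{equation}
It suffices to prove that \eqref{eq:partial-max} rises by $D$, whatever the fixed values are.

Consider the term belonging to an active cell $u$, which is a maximum over a range of indices congruent to $1$. By \eqref{eq:change}, it rises by $2$ if the range lies below $z$, and by $0$ if the range lies above $z$. If the range contains $z$, it rises from $\varepsilon(x)$ to $\varepsilon(x)+1$, by Lemma~\ref{lem:strings}(i). In every case the increase is
\begin{equation}\label{eq:active}
 [c(u)+k\alpha(u)\leq z]+[c(u)+k\beta(u)<z].
\end{equation}

For $w\in\Z^2$ with $c(w)\not\equiv1$, we put $I(w)=[c(w)+kh(w)<z]$. This is $0$ outside $\N^2$. For $v\in\Z^2$ with $c(v)\equiv1$, we let $I^-(v)$ and $I^+(v)$ be the smaller and the larger of $I(v+(1,0))$ and $I(v+(0,1))$. If $w$ is either of these two neighbours of $v$, then $1\leq c(v)-c(w)<k$. As $c(v)\equiv z$, it follows that
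\[
 I(w)=[c(v)+kh(w)\leq z].
\]
We apply this to $v=u$ and to $v=\bar u=u-(1,1)$, which has content $c(u)+k$. It shows that \eqref{eq:active} equals
\[
 I^-(u)+I^+(\bar u).
\]

By \eqref{eq:change}, the second sum in \eqref{eq:partial-max} falls by
\[
 \sum_{w\in Y}\bigl([c(w)\equiv0]+[c(w)\equiv2]\bigr)I(w).
\]
The cells with $c(w)\equiv0$ are exactly the points $u-(0,1)$ of $\N^2$ with $u$ active. Likewise the cells with $c(w)\equiv2$ are exactly the points $u-(1,0)$ of $\N^2$ with $u$ active. The fall is therefore
\[
 \sum_{u\text{ active}}\bigl(I(u-(0,1))+I(u-(1,0))\bigr)
 =\sum_{u\text{ active}}\bigl(I^-(\bar u)+I^+(\bar u)\bigr).
\]
Altogether, \eqref{eq:partial-max} rises by
\[
 \sum_{u\text{ active}}\bigl(I^-(u)-I^-(\bar u)\bigr).
\]

The active cells form $D$ diagonal runs $u_0,\,u_0+(1,1),\ldots,u_*$, each starting on a coordinate axis and ending at a cell of content $1$. The sum telescopes along each run to $I^-(u_*)-I^-(\bar u_0)$. One of $u_0-(1,0)$ and $u_0-(0,1)$ lies outside $\N^2$, so $I^-(\bar u_0)=0$. Both $u_*+(1,0)$ and $u_*+(0,1)$ have $h=0$ and content at most $0$, so $I^-(u_*)=1$. Each run contributes $1$, and the total is $D$.
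\end{proof}

\begin{lemma}[Shift lemma]\label{lem:shift}
For $x\in X$ and $p\geq1$,
\begin{align}
 G_p(Rx)&=G_{p+1}(x),\label{eq:shift}\\
 \varepsilon(R^{p-1}x)&=G_p(x)-G_{p+1}(x)-G_{p+m}(x)+G_{p+k}(x).\label{eq:multiplicity}
\end{align}
\end{lemma}

\begin{proof}
We put $y=Rx$. By Lemmas~\ref{lem:strings} and~\ref{lem:invariance}, $G_{p+1}(x)=G_{p+1}((t,y))$ for all large $t$. In the formula \eqref{eq:G} for the latter, $t$ enters only through $\Delta_1$, which appears once for each cell of content $1$ on which $h$ is positive. The sum of all other terms is bounded independently of $t$ and $h$. So, for large $t$, a minimizing $h$ vanishes on the cells of content $1$. Deleting these cells from $Y_{p+1}$ leaves $Y_p$. Moreover $c_{p+1}=c_p+1$, $\Delta_{a+1}((t,y))=\Delta_a(y)$ and $\Lambda_{p+1}((t,y))=\Lambda_p(y)$. This proves \eqref{eq:shift}.

The diagram $Y_{k+1}$ is a single cell of content $1$, so $G_{k+1}=\Lambda_{k+1}-\sigma_1+\varepsilon$. Together with \eqref{eq:small-p}, this is \eqref{eq:multiplicity} for $p=1$. The general case follows on applying it to $R^{p-1}x$ and using \eqref{eq:shift}.
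\end{proof}

We next find the sequences that repeated application of $R$ reduces to zero. For $n\geq0$, an \emph{$n$-brick} is a member of $\D_k$ whose diagram is contained in the staircase
\[
 \left(\left\lceil\frac nm\right\rceil,\left\lceil\frac{n-1}m\right\rceil,\ldots,\left\lceil\frac1m\right\rceil\right).
\]
We let $\M_n$ be the set of all finite coordinatewise sums of $n$-bricks; thus $\M_0=\{0\}$. A partition $\nu$ belongs to $\D_k$ exactly when
\begin{equation}\label{eq:distinct}
 \nu_a>\nu_{a+m}\quad\text{whenever }\nu_a>0.
\end{equation}
This condition is preserved by addition, and each member of $\D_k$ is an $n$-brick for large $n$. Consequently
\begin{equation}\label{eq:union}
 \M_0\subseteq\M_1\subseteq\M_2\subseteq\cdots,\qquad\bigcup_{n\geq0}\M_n=\D_k.
\end{equation}

\begin{lemma}[Staircase lemma]\label{lem:staircase}
For $n\geq1$ and $x\in X$, we have $x\in\M_n$ if and only if $Rx\in\M_{n-1}$. Hence $\M_n=\{x\in X:R^nx=0\}$.
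\end{lemma}

\begin{proof}
We begin with two moves that keep an element $x$ of $\M_n$ inside $\M_n$.

\emph{If $\Delta_a(x)>0$, then $x-e_a\in\M_n$.} By linearity, some brick $\nu$ in a decomposition of $x$ satisfies
\[
 \nu_a-\nu_{a+1}>\nu_{a+m}-\nu_{a+k}\geq0.
\]
So $\nu-e_a$ is a partition inside the staircase. It can violate \eqref{eq:distinct} only if $\nu_a-1=\nu_{a+m}>0$. In that case $\nu_{a+1}=\nu_{a+m}$ and $\nu_a-\nu_{a+1}=1$, whence $\nu_{a+1}=\nu_{a+m}=\nu_{a+k}>0$. This contradicts \eqref{eq:distinct} for $\nu$ at the index $a+1$. Thus $\nu-e_a$ is a brick.

\emph{If $\Delta_a(x)<0$, then $x+e_{a+k}\in\M_n$.} Now some brick satisfies
\[
 \nu_{a+m}-\nu_{a+k}>\nu_a-\nu_{a+1}\geq0.
\]
So $\nu+e_{a+k}$ is a partition, and $\nu_{a+1}\geq\nu_{a+m}\geq\nu_{a+k}+1$. Equality throughout would give $\nu_a=\nu_{a+1}=\nu_{a+m}>0$, contrary to \eqref{eq:distinct}. Therefore
\[
 \nu_{a+k}+1\leq\nu_{a+1}-1\leq\left\lceil\frac{n-a}{m}\right\rceil-1
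 =\left\lceil\frac{n+1-(a+k)}{m}\right\rceil.
\]
The first inequality shows that $\nu+e_{a+k}$ satisfies \eqref{eq:distinct}, and the whole line shows that it lies inside the staircase.

Let $x\in\M_n$ and $z=z(x)$. If $z=1$, then $Fx\in\M_n$ because $e_1$ is an $n$-brick. If $z>1$, then $\Delta_{z-k}(x)=\sigma_{z-k}(x)-\sigma_z(x)<0$, and $Fx\in\M_n$ by the second move. If $\varepsilon(x)>0$ and $z'$ is the greatest maximizer, then $\Delta_{z'}(x)=\sigma_{z'}(x)-\sigma_{z'+k}(x)>0$, and $F^{-1}x\in\M_n$ by the first move. Hence $\M_n$ is a union of strings. By Lemma~\ref{lem:strings}(ii), $x\in\M_n$ if and only if $(t,Rx)\in\M_n$ for all large $t$.

The tail of an $n$-brick is an $(n-1)$-brick, so $(t,y)\in\M_n$ implies $y\in\M_{n-1}$. Conversely, if $\nu$ is an $(n-1)$-brick, then $\nu_1\leq\lceil n/m\rceil$ and $\nu_m<\lceil n/m\rceil$, so $(\lceil n/m\rceil,\nu)$ is an $n$-brick. Adding such bricks and copies of $e_1$, we see that $y\in\M_{n-1}$ implies $(t,y)\in\M_n$ for all large $t$. This proves the first assertion, and the second follows by induction.
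\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
For $\delta\in\D_k$ we put $g_j=\varepsilon(R^{j-1}\delta)$. Since $R0=0$ and $\varepsilon(0)=0$, Lemma~\ref{lem:staircase} shows that $g_j=0$ for $j>n$ when $\delta\in\M_n$. By that lemma and Lemma~\ref{lem:strings}(iii), the map $\delta\mapsto(g_1,\ldots,g_n)$ is a bijection from $\M_n$ onto $\N^n$.

We let $\Gamma(\delta)$ be the partition in which $b_j$ occurs $g_j$ times, for each $j$. By \eqref{eq:union}, $\Gamma$ is a bijection from $\D_k$ onto the set of partitions with no part divisible by $k$. With $b_0=0$,
\begin{equation}\label{eq:largest}
 \delta\in\M_n\quad\Longleftrightarrow\quad\Gamma(\delta)_1\leq b_n.
\end{equation}

If $\delta\in\M_n$ and $p>n$, then $G_p(\delta)=G_{p-n}(0)=0$ by \eqref{eq:shift}. Descending induction on $p$, using \eqref{eq:multiplicity} and \eqref{eq:N}, now gives
\begin{equation}\label{eq:G-sum}
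 G_p(\delta)=\sum_{j\geq1}N(j-p)\,g_j\qquad(p\geq1).
\end{equation}
We write $j=i+ml$ with $1\leq i\leq m$ and $l\geq0$, so that $b_j=i+kl$. Then $N(j-p)$ is $l+1$ for $1\leq p\leq i$ and is $l$ for $i<p\leq k$. Hence \eqref{eq:small-p} and \eqref{eq:G-sum} yield
\begin{align}
 |\delta|&=G_1(\delta)+\cdots+G_k(\delta)=\sum_jb_jg_j=|\Gamma(\delta)|,\label{eq:size}\\
 s_i(\lambda)&=G_i(\delta)-G_{i+1}(\delta)=\sum_{j:\,b_j\equiv i}g_j\qquad(1\leq i\leq m).\label{eq:residues}
\end{align}
Also $N(d)-N(d-m)=[d\geq0]$, so
\begin{equation}\label{eq:column}
 G_p(\delta)-G_{p+m}(\delta)=\sum_{j\geq p}g_j.
\end{equation}

We treat the grouped parts as in~\cite{AGD,NiuShi}. We let $\mu$ consist of the parts of $\Gamma(\delta)$ together with the parts $k\pi'_1,k\pi'_2,\ldots$, where $\pi'$ is the conjugate of $\pi$. The pair $(\pi,\delta)$ ranges freely over all partitions $\pi$ and all $\delta\in\D_k$. So $\lambda\mapsto\mu$ is a bijection of the set of partitions, and it preserves size by \eqref{eq:size}. The partition $\mu$ has $\pi_1=r(\lambda)$ parts divisible by $k$, and \eqref{eq:residues} counts its parts in the other residue classes.

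It remains to count the parts of $\mu$ that are at least $t$. Exactly $\pi_{\lceil t/k\rceil}$ of them are divisible by $k$. The least $p$ with $b_p\geq t$ is $t-\lfloor(t-1)/k\rfloor$, so the others are counted by \eqref{eq:column} for this $p$. Thus $\mu'_t=T_t(\lambda)$ for every $t$, that is, $\mathbf T(\lambda)=\mu'$.
\end{proof}

\begin{remark}[Earlier pairing theorems]
Retaining only $T_1$ in Theorem~\ref{thm:complete} gives the First Partition Pairing Theorem. Retaining $r,s_1,\ldots,s_m$ gives the Joint Pairing Theorem of~\cite{AGD} and its extension to all $k$ in~\cite{NiuShi}. The first new index is $T_2(\lambda)=T(\lambda)-\varepsilon(\delta)$. For $k=2$ this says that the nonnegative integer
\[
 \max_{a\text{ odd}}\bigl(\delta_a-2\delta_{a+1}+2\delta_{a+2}-2\delta_{a+3}+\cdots\bigr)
\]
plays the role of the number of parts equal to $1$.
\end{remark}

\section{A lecture hall theorem for every modulus}

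The set $\M_n$ was defined by generators. We now describe it by inequalities. A \emph{Young diagram in $Y_p$} is a subset of $Y_p$ whose indicator function is a plane partition.

\begin{definition}
The \emph{lecture hall cone} $\C_n$ of modulus $k$ consists of the real sequences $x$ with $x_a=0$ for $a>n$ that satisfy
\begin{equation}\label{eq:cone}
 \sum_{u\in\rho}\Delta_{c_p(u)}(x)\geq0
\end{equation}
for every $p$ with $n<p\leq n+k$ and every Young diagram $\rho$ in $Y_p$.
\end{definition}

There are finitely many inequalities, so $\C_n$ is a rational polyhedral cone in $\mathbb R^n$.

\begin{theorem}[Lecture hall theorem for every modulus]\label{thm:lecture-hall}
For every $n\geq0$, the integer points of $\C_n$ are precisely the sums of $n$-bricks. These sets increase with $n$, their union is $\D_k$, and
\begin{equation}\label{eq:lecture-hall}
 \sum_{\delta\in\C_n\cap\Z^n}z_1^{s_1(\delta)}\cdots z_m^{s_m(\delta)}q^{|\delta|}
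 =\prod_{j=1}^n\frac1{1-z_{b_j\bmod k}\,q^{b_j}}.
\end{equation}
\end{theorem}

\begin{proof}
Let $x\in\M_n$. Then $x_a=0$ for $a>n$. For $p>n$ we have $\Lambda_p(x)=0$, and $G_p(x)=0$ by \eqref{eq:shift}, so the minimum in \eqref{eq:G} is $0$. Taking $h$ to be the indicator function of $\rho$ gives \eqref{eq:cone}. Thus $x\in\C_n$.

Conversely, let $x$ be an integer point of $\C_n$. We first check that \eqref{eq:cone} also holds for $p>n+k$. Cells of content greater than $n$ contribute nothing. Row $j$ of $\rho$, consisting of its cells $(i,j)$, begins with content $p-k-mj$. If this number is at least $n$, the cells of the row with content at most $n$ have the same contents as a one-row diagram in $Y_{n+k}$, possibly empty. Their contribution is therefore nonnegative. We let $j_0$ be least with $p-k-mj_0<n$. Then $n<p-mj_0\leq n+m$, and the rows $j\geq j_0$ form a translate of a Young diagram in $Y_{p-mj_0}$, with the same contents. Their contribution is nonnegative as well.

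Now let $p>n$, and let $h$ be a plane partition on $Y_p$. Each set $\rho_l=\{u:h(u)>l\}$ is a Young diagram in $Y_p\subseteq Y_{p+kl}$. Hence
\[
 \sum_{u\in Y_p}\sum_{l=0}^{h(u)-1}\Delta_{c_p(u)+kl}(x)
 =\sum_{l\geq0}\sum_{u\in\rho_l}\Delta_{c_{p+kl}(u)}(x)\geq0,
\]
with equality when $h=0$. So $G_p(x)=0$ for all $p>n$. By \eqref{eq:shift}, the sequence $y=R^nx$ has $G_p(y)=0$ for all $p\geq1$.

Suppose that $y\neq0$, and let $y_a$ be its last nonzero term. Taking $h=0$ gives $G_a(y)\geq y_a$. Taking $h$ to be the indicator function of the corner cell of $Y_{a+k}$ gives $G_{a+k}(y)\geq-\Delta_a(y)=-y_a$. One of these is positive, a contradiction. Thus $R^nx=0$, and $x\in\M_n$ by Lemma~\ref{lem:staircase}.

We have shown that $\C_n\cap\Z^n=\M_n$. The remaining assertions follow from \eqref{eq:union}, \eqref{eq:largest}, \eqref{eq:size} and \eqref{eq:residues}.
\end{proof}

Letting $n\to\infty$ in \eqref{eq:lecture-hall} gives the theorem of Xiong and Keith. The next corollary justifies the name of the cone.

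\begin{corollary}\label{cor:classical}
For $k=2$ and $n\geq1$, the cone $\C_n$ is the classical lecture hall cone \eqref{eq:classical}.
\end{corollary}

\begin{proof}
Let $x\in\C_n$. The corner cell of $Y_{n+2}$ gives $x_n\geq0$. For $1\leq t<n$, the diagram $\{(i,j):i+j<t\}$ in $Y_{n+1}$ gives
\[
 0\leq\sum_{d=1}^{t}d\,\Delta_{n-d}(x)=t\,x_{n-t}-(t+1)\,x_{n-t+1},
\]
where the equality follows by induction on $t$ from $x_{n+1}=0$. These are the inequalities \eqref{eq:classical}. Conversely, the cone \eqref{eq:classical} is spanned by the vectors $(n,n-1,\ldots,t,0,\ldots,0)$ with $1\leq t\leq n$. Each is an $n$-brick and so lies in $\C_n$.
\end{proof}

Thus for $k=2$ the identity \eqref{eq:lecture-hall} is the refined lecture hall theorem of~\cite{BME}. In that case the minimal generators of $\M_n$ were determined by Beck, Braun, K\"oppe, Savage and Zafeirakopoulos~\cite{BBKSZ}.

For a new case, take $k=3$ and $n=4$. After redundant inequalities are discarded, $\C_4$ is given by
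\[
 x_1\geq x_2,\qquad x_1\geq2x_3,\qquad x_2\geq x_3+x_4,\qquad x_3\geq x_4\geq0,
\]
and its integer points have generating function
\[
 \frac1{(1-z_1q)(1-z_2q^2)(1-z_1q^4)(1-z_2q^5)}.
\]
Of the nine partitions of $7$ in $\D_3$, only $(3,2,2)$ lies outside this cone. Correspondingly, $7$ has eight partitions into the parts $1,2,4,5$.

\section{The pairing index and the lecture hall width}

For $\delta\in\D_k$, we let $n(\delta)$ be the least $n$ with $\delta\in\C_n$. The \emph{lecture hall width} of $\lambda$ is
\[
 \Omega(\lambda)=\max\{k\,\ell(\pi),\ b_{n(\delta)}\},
\]
where $\ell(\pi)$ is the number of parts of $\pi$. We write $\gcd(\lambda)$ for the greatest common divisor of the parts of $\lambda$. For a partition $\mu$, we let $\ell_i(\mu)$ count its parts congruent to $i$ modulo $k$, and we let $\gamma(\mu)$ be the greatest common divisor of its multiplicities.

\begin{theorem}[Index--width--divisor theorem]\label{thm:width}
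The width $\Omega(\lambda)$ is the number of nonzero higher pairing indices of $\lambda$. On the partitions of any positive integer, the statistics
\[
 \bigl(r(\lambda),s_1(\lambda),\ldots,s_m(\lambda),\Omega(\lambda),\gcd(\lambda)\bigr)
 \quad\text{and}\quad
 \bigl(\ell_0(\mu),\ell_1(\mu),\ldots,\ell_m(\mu),\mu_1,\gamma(\mu)\bigr)
\]
have the same joint distribution. In particular, for $B\geq0$,
\[
 \sum_{\Omega(\lambda)\leq B}z_0^{r(\lambda)}z_1^{s_1(\lambda)}\cdots z_m^{s_m(\lambda)}q^{|\lambda|}
 =\prod_{j=1}^B\frac1{1-z_{j\bmod k}\,q^j}.
\]
\end{theorem}

\begin{proof}
We let $\mu$ be the conjugate of $\mathbf T(\lambda)$. Theorem~\ref{thm:complete} matches the first $k$ statistics. By \eqref{eq:largest} and Theorem~\ref{thm:lecture-hall}, the largest part of $\Gamma(\delta)$ is $b_{n(\delta)}$. The construction of $\mu$ in the proof of Theorem~\ref{thm:complete} then gives
\[
 \mu_1=\max\{k\pi'_1,\ b_{n(\delta)}\}=\Omega(\lambda),
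\]
and $\mu_1$ is the number of nonzero terms of $\mathbf T(\lambda)$.

Multiplying every part of $\lambda$ by a positive integer $d$ replaces $(\pi,\delta)$ by $(d\pi,d\delta)$. Since $G_p(d\delta)=d\,G_p(\delta)$ by \eqref{eq:G}, we have
\begin{equation}\label{eq:dilation}
 \mathbf T(d\lambda)=d\,\mathbf T(\lambda).
\end{equation}
As $\mathbf T$ is a bijection, $d$ divides all parts of $\lambda$ if and only if it divides all the $T_t(\lambda)$. This holds exactly when $d$ divides all the differences $T_t(\lambda)-T_{t+1}(\lambda)$, which are the multiplicities of $\mu$. Hence $\gcd(\lambda)=\gamma(\mu)$.
\end{proof}

The Gaussian polynomial of~\cite{AGD,NiuShi} now appears once for each common divisor.

\begin{corollary}
For $a,b,d\geq1$, the partitions with pairing index $da$, lecture hall width $b$, and all parts divisible by $d$ have generating function
\[
 q^{d(a+b-1)}\qbinom[q^d]{a+b-2}{a-1}.
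\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:width}, for $d=1$ we are counting partitions with $a$ parts and largest part $b$. Such a partition is a hook of size $a+b-1$ together with a partition inside an $(a-1)\times(b-1)$ rectangle, and the latter are counted by the Gaussian polynomial~\cite[Theorem~3.1]{Andrews}. By \eqref{eq:dilation}, the map $\lambda\mapsto d\lambda$ multiplies the size and the pairing index by $d$ and fixes $\Omega$. This gives the general case.
\end{proof}

\begin{remark}[Comparison of the two widths]\label{rem:widths}
Since $\C_n$ is a convex cone, any $\delta,\eta\in\D_k$ and $d\geq1$ satisfy
\[
 \Omega(d\delta)=\Omega(\delta),\qquad
 \Omega(\delta+\eta)\leq\max\{\Omega(\delta),\Omega(\eta)\}.
\]
The width $W_k$ of~\cite{AGD,NiuShi} has neither property, for any $k$. If all column heights of a nonempty $\delta\in\D_k$ are congruent to $0$ or $1$, then by its definition $W_k(\delta)=kC+1$, where $C$ is the number of heights divisible by $k$. Taking $\delta$ with columns of heights $k$ and $1$ gives
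\[
 W_k(\delta)=k+1,\qquad W_k(2\delta)=2k+1.
\]
So no bijection satisfying \eqref{eq:dilation} can have $W_k$ as its number of nonzero terms, and the set $\{\delta\in\D_k:W_k(\delta)\leq k+1\}$ is not the set of integer points of a cone.
\end{remark}

\end{document}
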